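\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathbf A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\tO}{\widetilde O}
\DeclareMathOperator{\smin}{smin}

\begin{document}
\title{Dimension-dependent complexity of second-order KKT points in linearly constrained optimization with boundary singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study approximate second-order KKT points of a function that is smooth inside a polytope but whose derivatives may blow up on the boundary. The interior trust-region method of Haeser, Liu and Ye meets a first-order tolerance $\eps$ and a second-order tolerance $\delta\in[\eps,\sqrt\eps]$ after $O(\delta^{-3})$ evaluations. Under their hypothesis, we show that on a fixed polytope of dimension $k\ge2$,
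\[
O\big(\min\{\eps^{-(k-1)/3},\ \delta^{-3(k-1)/(k+2)}\}\big)
\]
evaluations suffice. Up to logarithms, the bound extends to non-Lipschitz objectives such as $\ell_p$ penalties. We then prove that for every $k\ge20$ it is optimal among deterministic algorithms, up to logarithms, on every polytope and for the whole range of $\delta$. In particular, the exponent for $\eps$-KKT2 points is then exactly $3(k-1)/(k+2)$, twice the known exponent for first-order points. For $3\le k<20$ we prove a lower bound that leaves a gap.
\end{abstract}

\section{Introduction}

Our subject is the problem
\begin{equation}\label{prob}
\begin{array}{ll}\mbox{Minimize}&f(x),\\ \mbox{subject to}&\A x=\mathbf b,\ x\ge0,\end{array}
\end{equation}
where the feasible set $\Omega\subset\R^n$ is bounded and $\Omega^\circ:=\{x\in\Omega\mid x>0\}$ is nonempty. The dimension of $\Omega$ is $k:=n-\operatorname{rank}\A$. The function $f$ is continuous on $\Omega$ and twice differentiable at the points of $\Omega^\circ$. The standard example, from sparse estimation, is a smooth loss plus a multiple of $\sum_ix_i^p$. On the boundary it has no Hessian if $1<p<2$ and no gradient if $0<p<1$.

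Extending \cite{BCY}, Haeser, Liu and Ye \cite{HLY} defined $\eps$-KKT and $\eps$-KKT2 points for \eqref{prob} and computed them with an interior trust-region point (ITRP) algorithm. Their Theorem 3 gives a point that is both $\eps$-KKT and $\sqrt\eps$-KKT2 in $O(\eps^{-3/2})$ iterations, and hence an $\eps$-KKT2 point in $O(\eps^{-3})$ iterations. Later work made the iterations cheaper \cite{OW,Su} and allowed general cones \cite{DS,HL}, with the same exponents. The lower bounds in \cite{CDHS,Chen} use instances whose dimension grows as the tolerances decrease, so they leave room for faster methods on any given feasible set.

For \emph{first-order} points of smooth functions on the cube $[0,1]^k$, such methods have been known since Vavasis \cite{Vav}. Bubeck and Mikulincer \cite{BM} and Hollender and Zampetakis \cite{HZ} improved on his method by trapping a descent path in shrinking boxes. For Lipschitz Hessians, Zhou, Sugiyama and Suzuki \cite{ZSS} obtained the exponent $(k-1)/3$, and the preprint \cite{Det} shows that the optimal deterministic exponent is $3(k-1)/(2(k+2))$ for $k\ge3$. Randomized methods are studied in \cite{Ran}. These results do not say what a second-order tolerance below $\sqrt\eps$ costs.

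We first combine ITRP steps with trapping. Under the hypothesis of \cite[Theorem 3]{HLY}, Theorem \ref{upper} lowers both exponents of $1/\eps$ in every dimension $k\ge2$:
\[
\begin{array}{l|c|c}
\mbox{Target}&\mbox{\cite{HLY}}&\mbox{Theorem \ref{upper}}\\\hline
\eps\mbox{-KKT and }\sqrt\eps\mbox{-KKT2}&3/2&\min\big\{\frac{k-1}3,\frac{3(k-1)}{2(k+2)}\big\}\rule{0pt}{14pt}\\[4pt]
\eps\mbox{-KKT2}&3&\min\big\{\frac{k-1}3,\frac{3(k-1)}{k+2}\big\}
\end{array}
\]
The exponents in the first row are those of \cite{ZSS,Det}, here attained for second-order points, general polytopes and singular objectives. The second row is, to our knowledge, new. For $k\le7$ it shows that the first-order rate of \cite{ZSS} already pays for an $\eps$-KKT2 point.

Our main result, Theorem \ref{lower}, is that both rows are optimal when $k\ge20$. The second row needs a different kind of hard instance from those used for first-order points, because a small gradient can be found much sooner than the bound we want to prove. The adversary must therefore be able to display negative curvature wherever the algorithm finds one. We achieve this with superharmonic functions. We do not determine the exponent of $\eps$-KKT2 points for $k<20$.

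Section \ref{sec:opt} fixes the optimality conditions. Section \ref{sec:up} gives the algorithm and its analysis, Section \ref{sec:low} proves the lower bounds, and Section \ref{sec:end} lists what remains open.

\medskip
{\bf Notation.} We write $X=\operatorname{diag}(x)$, $\|\cdot\|$ for the Euclidean and operator norms, $\nabla^j$ for the $j$-th derivative and $\Delta$ for the Laplacian. We fix $x^0\in\Omega^\circ$ and $R\ge1$ with $\|x\|_\infty\le R$ on $\Omega$. Positive constants $c,C$, and those in $O(\cdot)$, may depend on $\A,\mathbf b,x^0$ and on the constants in the assumptions, but not on the tolerances.

\section{Optimality conditions}\label{sec:opt}

The lower bounds concern the following notion, which is \cite[Definition 2]{HLY} specialized to \eqref{prob}.

\begin{definition}\label{kkt2}
A point $x\in\Omega^\circ$ is a \emph{$\delta$-KKT2 point} if there are $y$ and $s,\theta\in\R^n_+$ such that
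\begin{enumerate}
\item[(i)] $\|\nabla f(x)+\A^\top y-s\|_\infty\le\delta$ and $x_is_i\le\delta$ for all $i$;
\item[(ii)] $\nabla^2f(x)+\operatorname{diag}(\theta)+\delta I$ is positive semidefinite on $\ker\A$, and $x_i^2\theta_i\le\delta$ for all $i$.
\end{enumerate}
It is a \emph{$\delta$-KKT point} if (i) holds.
\end{definition}

The algorithm delivers a stronger property.

\begin{definition}
A point $x\in\Omega^\circ$ is an \emph{$(\eps,\delta)$-point} if, for some $y$,
\[
0<x_i\big(\nabla f(x)+\A^\top y\big)_i\le\eps\quad\mbox{for all }i,
\]
and $u^\top\nabla^2f(x)u\ge-\delta\|X^{-1}u\|^2$ for all $u\in\ker\A$.
\end{definition}

If $\eps\le\delta$, such a point is $\eps$-KKT and $\delta$-KKT2: take $s=\nabla f(x)+\A^\top y$ and $\theta_i=\delta/x_i^2$.

An \emph{evaluation} returns $f$, $\nabla f$ and $\nabla^2f$ at one point of $\Omega^\circ$. An ITRP iteration uses one evaluation, and we measure complexity by the number of evaluations.

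\section{A Trapping ITRP Algorithm and Its Complexity}\label{sec:up}

Throughout this section, $k\ge2$, $\eps$ is sufficiently small, and $\eps\le\delta\le\sqrt\eps$.

\subsection{Assumptions}

We work under either of two hypotheses, whose constants are known to the algorithm. In both, $\eta>0$ and $r\in(0,1)$ are fixed, and the inequality is required for $x\in\Omega^\circ$, $\A Xd=0$ and $\|d\|\le r$.

\begin{assumption}\label{as1}
$\|X(\nabla^2f(x+Xd)-\nabla^2f(x))\|\le\eta\|d\|$.
\end{assumption}

\begin{assumption}\label{as2}
$\|X(\nabla^2f(x+Xd)-\nabla^2f(x))X\|\le\eta\|d\|$, and $f$ is H\"older continuous on $\Omega$ with some exponent $\alpha>0$.
\end{assumption}

\begin{remark}
Assumption \ref{as1} is part of Assumption 4 of \cite{HLY}, the hypothesis of their Theorem 3. Assumption \ref{as2} adds H\"older continuity to the Hessian condition in their Assumption 5. A loss with Lipschitz Hessian plus $\sum_ix_i^p$ satisfies Assumption \ref{as1} for $p>1$ and Assumption \ref{as2} for every $p>0$.
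\end{remark}

\subsection{The trust-region step and the wall search}

Put $\mu:=\eps/2$, $L:=\eta R+4$ and $\beta:=\delta/(15L)$. We use the potential function
\[
\phi(x):=f(x)-\mu\sum_i\log x_i+\sum_iP_i(x_i).
\]
The penalties $P_i$ are built by the algorithm and will satisfy
\begin{equation}\label{pen}
|x_i^jP_i^{(j)}(x_i)|\le\mu/4\qquad(x\in\Omega^\circ,\ j=1,2,3).
\end{equation}
Under either assumption, it follows that for $\A Xd=0$ and $\|d\|\le\beta$,
\begin{equation}\label{lip}
\|X(\nabla^2\phi(x+Xd)-\nabla^2\phi(x))X\|\le L\|d\|.
\end{equation}
An \emph{ITRP step} from $x$ moves to $x^+:=x+Xd$, where $d$ solves
\[
\min\ g^\top d+\tfrac12d^\top Gd\quad\mbox{s.t.}\quad \A Xd=0,\ \|d\|\le\beta,
\]
with $g=X\nabla\phi(x)$ and $G=X\nabla^2\phi(x)X$. By the optimality conditions for this subproblem \cite{MS}, there are $y$ and $\sigma\ge0$ such that
\begin{equation}\label{trs}
g+(G+\sigma I)d+X\A^\top y=0,\qquad\sigma(\beta-\|d\|)=0,
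\end{equation}
and $G+\sigma I$ is positive semidefinite on $\ker\A X$. The next lemma adapts the analysis in \cite{HLY}.

\begin{lemma}\label{step}
If $\sigma\le L\beta$, then $x^+$ is an $(\eps,\delta)$-point. Otherwise,
$\phi(x+tXd)\le\phi(x)-t^2L\beta^3/3$ for all $t\in[0,1]$.
\end{lemma}

\begin{proof}
Let $\sigma\le L\beta$. By \eqref{lip} and \eqref{trs}, $\|X(\nabla\phi(x^+)+\A^\top y)\|\le\frac32L\beta^2$. Since $x^+\le\frac32x$,
\[
|x_i^+(\nabla f(x^+)+\A^\top y)_i-\mu|\le\mu/4+3L\beta^2<\mu.
\]
For $u\in\ker\A$, \eqref{lip} gives $u^\top\nabla^2\phi(x^+)u\ge-2L\beta\|X^{-1}u\|^2$. Removing the barrier and the penalties,
\[
u^\top\nabla^2f(x^+)u\ge-(5L\beta+\tfrac54\mu)\|(X^+)^{-1}u\|^2\ge-\delta\|(X^+)^{-1}u\|^2.
\]
If $\sigma>L\beta$, then $\|d\|=\beta$, and the value of the model at $td$ is
\[
-(t-t^2/2)\,d^\top(G+\sigma I)d-t^2\sigma\beta^2/2\le-t^2L\beta^3/2.
\]
By \eqref{lip}, the error of the model is at most $t^3L\beta^3/6$.
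\end{proof}

We next choose coordinates $\xi_i(x_i)$ that absorb the singularity of $f$. Under Assumption \ref{as1}, let $\xi_i(t):=t^{1/3}$. Under Assumption \ref{as2}, let
\[
\pi(x):=(1-\tau)x+\tau x^0,\qquad\xi_i(t):=\log\big((1-\tau)t+\tau x_i^0\big),
\]
where $\tau=c\eps^{5/\alpha}$ is such that $|f-f\circ\pi|\le\eps^5$ on $\Omega$. In both cases $|t^j\xi_i^{(j)}(t)|\le C$ on $(0,R]$ for $j=1,2,3$. The range of each $\xi_i$ over $\Omega$ has length at most some $K\ge1$, with
\[
K=O(1)\ \mbox{ under Assumption \ref{as1}},\qquad K=O(\log(1/\eps))\ \mbox{ under Assumption \ref{as2}}.
\]
A \emph{box} is the subset of $\Omega^\circ$ obtained by restricting each $\xi_i$ to a closed interval, called a side. A \emph{wall} of a box is its intersection with a hyperplane $x_i=\mathrm{const}$, where $x_i$ is not constant on $\Omega$. To \emph{search} a nonempty set $Y$ with accuracy $D$ is to find $z\in Y$ with $\phi(z)\le\inf_Y\phi+D$.

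\begin{lemma}\label{search}
Let $\eps^4\le D\le1$, and let $B$ be a box with sides of length at most $a$. A wall of $B$ can be searched with accuracy $D$ in $O(1+(a^3/D)^{(k-1)/3})$ evaluations. If $a^3\le D$, then $B$ itself can be searched in $O(1)$ evaluations.
\end{lemma}

\begin{proof}
{\bf Step 1.} Partition each side into intervals of length at most $h:=cD^{1/3}$. This cuts $B$ into convex cells using $O(a/h)$ hyperplanes. A wall lies in an affine space of dimension $k-1$, where the arrangement of these hyperplanes has $O(1+(a/h)^{k-1})$ faces. This bounds the number of cells that meet the wall. If $a^3\le D$, there are $O(1)$ cells in all.

It suffices to show that one evaluation determines $f$ on a cell up to an error $D/3$. The other terms of $\phi$ are known, and we can then minimize the resulting model of $\phi$ to within $D/3$.

Under either assumption, $\nabla^2f$ is locally Lipschitz on $\Omega^\circ$. Thus $f$ has, almost everywhere, a third derivative $T_x$ that is a symmetric form on $\ker\A$. Taylor's formula holds on almost every segment, and the resulting error bounds extend to all segments by continuity.

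{\bf Step 2.} Under Assumption \ref{as2}, $|T_x[u,u,u]|\le\eta\|X^{-1}u\|^3$. If $x$ and $z$ lie in one cell, corresponding coordinates of $\pi(x)$ and $\pi(z)$ differ by a factor of at most $e^h$. Hence the quadratic Taylor polynomial at $\pi(z)$, evaluated at $\pi(x)$, is within $Ch^3+\eps^5\le D/3$ of $f(x)$.

{\bf Step 3.} Under Assumption \ref{as1}, $|T_x[u,v,w]|\le\eta\|u\|\|X^{-1}v\|\|X^{-1}w\|$. Order the coordinates so that $x_1\le\dots\le x_n$. Let $v_1,\dots,v_k$ be the basis of $\ker\A$ in reduced echelon form, with pivots $i_1,\dots,i_k$. There are finitely many orderings, so $\|v_j\|\le C$. Since $v_j$ vanishes before its pivot, $\|X^{-1}v_j\|\le C/x_{i_j}$.

By symmetry, any of three basis vectors may occupy the unscaled argument of $T_x$. The geometric mean of the three bounds gives
$|T_x[v_j,v_l,v_m]|\le C(x_{i_j}x_{i_l}x_{i_m})^{-2/3}$. As $u=\sum_ju_{i_j}v_j$ for $u\in\ker\A$,
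\begin{equation}\label{third}
|T_x[u,u,u]|\le C\Big(\sum_i|u_i|x_i^{-2/3}\Big)^3.
\end{equation}

For each $i$, take a point of the cell whose $i$-th coordinate is at least half its supremum over the cell, and let $z$ be the average of these points. Every $x$ in the cell satisfies $x\le2nz$. Hence $u:=x-z$ satisfies $|u_i|\le3h\max\{x_i,z_i\}^{2/3}\le Chz_i^{2/3}$. Since $z+tu\ge(1-t)z$, \eqref{third} bounds the Taylor remainder at $z$ by
\[
\tfrac12\int_0^1(1-t)^2\,Ch^3(1-t)^{-2}\,dt\le D/3.\qedhere
\]
\end{proof}

\subsection{Complexity estimate}

Algorithm \ref{alg} has two modes. The descent mode follows the cut-and-flow scheme of \cite{BM}. The penalty mode uses the parallel walls of \cite{BM,HZ}, but replaces their allowance for a small slope by a series of quadratic penalties, as in the variational principle of Borwein and Preiss \cite{BP}. Because these penalties have small Hessians, they preserve the second-order condition.

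\begin{algorithm}[ht]
\caption{Trapping ITRP}\label{alg}
Whenever an ITRP step has $\sigma\le L\beta$, stop and return $x^+$.
\begin{description}
\item[Step 1.] Set $x:=x^0$ and $P_i:=0$. Let $B:=\Omega^\circ$, with the ranges of the $\xi_i$ over $\Omega$ as sides.
\item[Step 2.] Let side $i$ be a longest side of $B$, of length $a$. If $a\le\beta$, go to Step 6. Otherwise set
\[
D:=\begin{cases}\beta^3(a/\beta)^{3(k-1)/(k+2)}&\mbox{in descent mode,}\\ c\,\eps a^{5/2}K^{-3/2}&\mbox{in penalty mode.}\end{cases}
\]
\item[Step 3.] Search the two walls that trisect side $i$ with accuracy $D$, skipping an empty wall. Replace $x$ by the point of least potential among $x$ and the points found.
\item[Step 4.] In descent mode, take ITRP steps until $\phi(x)$ has dropped by more than $D$. In penalty mode, add $72Da^{-2}(\xi_i(\cdot)-\xi_i(x_i))^2$ to $P_i$.
\item[Step 5.] Cut $B$ along the wall that is farther from $x$ in the coordinate $\xi_i$. Keep the part containing $x$ and go to Step 2.
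\item[Step 6.] Search $B$ with accuracy $\beta^3$, replace $x$ if the point found has lower potential, and take ITRP steps until the algorithm stops.
\end{description}
\end{algorithm}

\begin{theorem}\label{upper}
Under Assumption \ref{as1} or \ref{as2}, Algorithm \ref{alg} returns an $(\eps,\delta)$-point. The number of evaluations is
\[
O\big((K/\delta)^{3(k-1)/(k+2)}\big)\ \mbox{ in descent mode},\qquad
O\big((K^2/\eps)^{(k-1)/3}\big)\ \mbox{ in penalty mode}.
\]
\end{theorem}

\begin{proof}
{\bf Step 1.} Each cut multiplies a longest side by at most $2/3$. Hence the sum of $(a/K)^\gamma$ over all rounds is $O(1)$ for every fixed $\gamma>0$, and there are $O(\log(1/\eps))$ rounds. A round in penalty mode changes the left side of \eqref{pen} by at most $CKD/a^2=Cc\,\eps(a/K)^{1/2}$. So \eqref{pen} holds throughout if the constant $c$ in Step 2 of the algorithm is small. In both modes, $\eps^4\le D\le1$.

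{\bf Step 2.} Let $\partial B$ be the set of points of $B$ that lie on a previous cut. We claim that
\begin{equation}\label{trap}
x\in B\quad\mbox{and}\quad\phi(x)<\phi(z)\ \mbox{ for all }z\in\partial B.
\end{equation}
Moving to a better point of $B$ preserves \eqref{trap}. So does adding a nonnegative penalty that vanishes at $x$. So does an ITRP step that does not stop the algorithm: by Lemma \ref{step}, its segment cannot meet $\partial B$ and therefore stays in $B$.

After the wall search, $\phi\ge\phi(x)-D$ on both walls. In descent mode, $\phi(x)$ then drops by more than $D$. In penalty mode, the farther wall is at distance at least $a/6$, so $\phi$ rises there by at least $2D$. In both cases \eqref{trap} holds after the cut.

{\bf Step 3.} After the final search, $\phi(x)\le\inf_B\phi+\beta^3$. The iterates stay in $B$, so by Lemma \ref{step} the algorithm stops within $O(1)$ further steps, at an $(\eps,\delta)$-point.

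By Lemmas \ref{step} and \ref{search}, a round in descent mode costs
\[
O\big((a^3/D)^{(k-1)/3}+D/\beta^3\big)=O\big((a/\beta)^{3(k-1)/(k+2)}\big).
\]
A round in penalty mode costs $O(1+(a^{1/2}K^{3/2}/\eps)^{(k-1)/3})$. Summing as in Step 1 completes the proof.
\end{proof}

\begin{remark}
The constants depend on the polytope, and the searches minimize explicit models, which is more arithmetic than a trust-region subproblem. The dimension-free bound of \cite{HLY} can be kept, up to a factor of two, by running their method alongside Algorithm \ref{alg}. Under Assumption \ref{as1}, our bound does not involve the initial optimality gap.
\end{remark}

\section{Lower Complexity Bounds}\label{sec:low}

\begin{theorem}\label{lower}
Fix a feasible set $\Omega$ of dimension $k$ and a number $\eta>0$.
\begin{enumerate}
\item[(a)] Let $k\ge20$. For all small $\delta$ and every deterministic algorithm, there is a smooth $f:\R^n\to\R$ with $\|\nabla^jf\|\le\eta$ for $j=1,2,3$ on which the algorithm needs at least
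\[
\delta^{-3(k-1)/(k+2)}\big(\log(1/\delta)\big)^{-C}
\]
evaluations to produce a $\delta$-KKT2 point.
\item[(b)] For every $k\ge3$, the same holds with the bound $\delta^{-\vartheta}$, for any fixed $\vartheta<\min\{(k-2)/3,\ 3k/(k+4)\}$.
\end{enumerate}
\end{theorem}

Such an $f$ satisfies both assumptions, and an $(\eps,\delta)$-point is a $\delta$-KKT2 point. So part (a) matches Theorem \ref{upper}, up to logarithms, for every $\delta\in[\eps,\sqrt\eps]$.

In this section $N$ is a large parameter and $\tO$ hides powers of $\log N$. A \emph{query} is a point at which the algorithm asks for an evaluation. The output is counted as one more query.

\subsection{Reduction to a differential inequality}

For a length $\ell>0$, define on $\R^k$ the operators
\[
\cL u:=\Delta u+\|\nabla u\|/\ell,\qquad\cH u:=\Delta u-(\|\nabla u\|-N)_+/\ell.
\]
Then $\cL$ is subadditive and
\begin{equation}\label{sub}
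\cH(u+v)\le\cH u+\cL v.
\end{equation}
We say that $m$ queries \emph{can be resisted at scale $N$} if any $m$ successive queries in $\R^k$ can be answered consistently with a smooth function $F$ such that
\begin{enumerate}
\item[(H1)] $\|\nabla^jF\|\le\Lambda N^{3-j}$ for $j=1,2,3$, where $\Lambda=\tO(1)$;
\item[(H2)] $\nabla F(w)^\top w\ge N\|w\|$ whenever $\|w\|\ge kN$;
\item[(H3)] $\cH F\le-1$ at every query.
\end{enumerate}

\begin{lemma}\label{reduce}
Suppose that $m$ queries can be resisted at scale $N$ and that $\delta\le c/(\Lambda N)$. Then, for every deterministic algorithm, there is an $f$ with the derivative bounds of Theorem \ref{lower} for which none of the first $m$ queries is a $\delta$-KKT2 point.
\end{lemma}

\begin{proof}
Let the columns of $Z$ be an orthonormal basis of $\ker\A$. Put $\rho:=\frac12\min_ix_i^0$, $t:=\rho/(kN)$ and
\[
f(x):=c'\Lambda^{-1}t^3F\big(Z^\top(x-x^0)/t\big).
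\]
For small $c'$, (H1) gives the derivative bounds, and an evaluation of $f$ is a query to $F$.

Suppose a query $x$ is a $\delta$-KKT2 point. Then
$\nabla f(x)^\top(x-x^0)\le s^\top x+\delta\|x-x^0\|_1\le C\delta$. If $\|x-x^0\|\ge\rho$, this contradicts (H2) when $c$ is small. Otherwise all $x_i\ge\rho$, and Definition \ref{kkt2} gives $\|Z^\top\nabla f(x)\|\le C\delta$ and $\operatorname{tr}(Z^\top\nabla^2f(x)Z)\ge-C\delta$. For small $c$ this means $\|\nabla F\|\le N$ and $\Delta F>-1$, which contradicts (H3).
\end{proof}

We glue functions with the regularized minimum of potential theory \cite[Chapter I]{Dem}:
\[
\smin_\tau(u_1,\dots,u_p):=\mathbb E\min_i(u_i+\tau\zeta_i),\qquad p\le3,
\]
where the $\zeta_i$ are independent, with a fixed smooth even density supported in $[-\frac12,\frac12]$. This function is smooth, concave and nondecreasing, and it lies between $\min_iu_i-\tau$ and $\min_iu_i$. Its partial derivatives sum to one, and its derivatives of order $j\ge1$ are $O(\tau^{1-j})$.

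An argument that exceeds another by more than $\tau$ can be deleted without changing the function locally, so it may even be $+\infty$. The remaining arguments are called \emph{active}. If only one is active, $\smin_\tau$ equals it. For $u=\smin_\tau(u_1,\dots,u_p)$ with smooth $u_i$, concavity gives
\begin{equation}\label{smin}
\nabla u=\sum_i\pi_i\nabla u_i,\qquad\Delta u\le\sum_i\pi_i\Delta u_i,
\end{equation}
where the $\pi_i$ are convex weights carried by the active arguments. In particular, $\cL u$ is at most the largest $\cL u_i$ over active $i$.

\subsection{Negative curvature at every query}

The next lemma produces a function that is strictly superharmonic at every query, without revising earlier answers. Everything added after a query has a pole at that query, so it is inactive nearby.

\begin{lemma}\label{game}
Fix $0<\nu<k-2$. There is a constant $C_0$ with the following property. Let $Q=2^J$ with $J\ge1$, and let $\gamma\ge1$, $h$ and $\ell$ satisfy
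\begin{equation}\label{hyp}
h\ge C_0\gamma J^{1+2/\nu}Q^{\max\{1/3,\,2/\nu\}},\qquad
Q\Big(\frac h\ell\Big)^\nu\le\min\Big\{1,\frac{\ell^2}{C_0h^3}\Big\}.
\end{equation}
To every sequence $w_1,\dots,w_Q\in\R^k$ one can assign a smooth function $\Phi$ and a function $U:\R^k\to[0,\infty]$ such that:
\begin{enumerate}
\item[(a)] the germ of $\Phi$ at $w_s$ depends only on $w_1,\dots,w_s$;
\item[(b)] $-C_0h^3\le\Phi\le0$ and $\|\nabla^j\Phi\|=O(J^3h^{3-j})$ for $j=1,2,3$;
\item[(c)] $U$ tends to $\infty$ at each $w_s$ and vanishes at distance at least $\ell$ from all of them; off these points $U$ is smooth and $\cL U\le1$; and $\|\nabla^jU\|=O(h^{3-j})$ for $j=1,2,3$ wherever $U=O(h^3)$;
\item[(d)] $\cL\Phi\le1-\gamma$ wherever $U\ge h^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf Step 1: potentials.} Let $\varrho:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For $0\le a\le\ell$ put
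$\kappa_a(w):=\varrho(\|w\|/\ell)(a^2+\|w\|^2)^{-\nu/2}$.
For $\|w\|\le\ell/2$, differentiation gives
\[
\cL\kappa_a\le-\nu\big(k-2-\nu-\|w\|/\ell\big)(a^2+\|w\|^2)^{-(\nu+2)/2}.
\]
Where $\|w\|\ge c\ell$ we have $\cL\kappa_a=O(\ell^{-\nu-2})$. Hence, wherever $\kappa_a$ is finite,
\begin{equation}\label{kernel}
\cL\kappa_a\le-c(a^2+\|w\|^2)^{-(\nu+2)/2}+C\ell^{-\nu-2}.
\end{equation}
For $0\le i\le J$ let $D_i:=2^{i-J}h^3$, $h_i:=D_i^{1/3}$ and $\tau_i:=D_i/J$. For a dyadic block $I\subset\{1,\dots,Q\}$ of size $2^i$, define
\[
U_I(w):=D_ih_i^\nu\sum_{s\in I}\kappa_0(w-w_s).
\]
Write $r_s:=\|w-w_s\|$ and $e_i:=C2^iD_ih_i^\nu\ell^{-\nu-2}$, with $C$ from \eqref{kernel}. Then $e_i\ge4e_{i-1}$, and $2e_J\le1$ by \eqref{hyp}. By \eqref{kernel},
$\cL U_I\le e_i-ch_i\sum_s(h_i/r_s)^{\nu+2}$.

If $U_I\ge\tau_i$, then $\sum_s(h_i/r_s)^\nu\ge1/J$, and H\"older's inequality gives
$\sum_s(h_i/r_s)^{\nu+2}\ge2^{-2i/\nu}J^{-1-2/\nu}$. Also $h_i2^{-2i/\nu}\ge hQ^{-\max\{1/3,2/\nu\}}$. By \eqref{hyp}, off the poles,
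\begin{equation}\label{LU}
\cL U_I\le e_i,\qquad\mbox{and}\qquad\cL U_I\le e_i-\gamma\ \mbox{ where }U_I\ge\tau_i.
\end{equation}
If $U_I=O(D_i)$, then $\sum_s(h_i/r_s)^\nu=O(1)$, because the terms with $r_s\ge\ell/2$ contribute at most $2^\nu$ by \eqref{hyp}. Since $\|\nabla^j\kappa_0(w)\|\le C\|w\|^{-\nu-j}$, we get
\begin{equation}\label{DU}
\|\nabla^jU_I\|=O(h_i^{3-j})\quad\mbox{where }U_I=O(D_i).
\end{equation}
Thus $U:=U_{\{1,\dots,Q\}}$ satisfies (c).

{\bf Step 2: the recursion.} Let $A:=2^{1+\nu/3}$, $d_0:=D_0$ and $d_i:=2d_{i-1}+(A+3)\tau_i$. Then $d_i\le(A+4)D_i$. For a single index put
\[
\Phi_{\{s\}}(w):=D_0\big(h_0^\nu\kappa_{h_0}(w-w_s)-1\big).
\]
For a block $I$ of size $2^i$ with first half $I'$ and second half $I''$, put
\begin{equation}\label{rec}
\Phi_I:=\smin_{\tau_i}\big(\Phi_{I'},\ \ U_{I'}+\Phi_{I''}-d_{i-1}-2\tau_i,\ \ U_I-d_i\big).
\end{equation}
Let $\Phi:=\Phi_{\{1,\dots,Q\}}$. By induction, $-d_i\le\Phi_I\le0$. Indeed, the first argument is nonpositive, the first two are at least $-d_i+(A+1)\tau_i$, and the third is at least $-d_i$.

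Near $w_s$ with $s\in I'$, only the first argument is active. Near $w_s$ with $s\in I''$, the third is inactive. Property (a) follows by induction.

{\bf Step 3: the Laplacian.} We show by induction that
\begin{equation}\label{LPhi}
\cL\Phi_I\le2e_i,\qquad\mbox{and}\qquad\cL\Phi_I\le2e_i-\gamma\ \mbox{ where }U_I\ge\tau_i.
\end{equation}
For $i=0$ this follows from \eqref{kernel} and \eqref{hyp}, since $U_I\ge\tau_0$ implies $r_s\le J^{1/\nu}h_0$. For $i\ge1$, the first inequality follows from \eqref{smin}, \eqref{LU} and $3e_{i-1}\le2e_i$. For the second, let $U_I\ge\tau_i$ and consider each active argument of \eqref{rec}.
\begin{itemize}
\item If the first is active, then $U_{I'}\ge\tau_{i-1}$. Otherwise the second would be below $-d_{i-1}-\tau_i$. So \eqref{LPhi} for $I'$ applies.
\item If the second is active, then $U_{I'}\ge\tau_{i-1}$ or $U_{I''}\ge\tau_{i-1}$. Otherwise $U_I=A(U_{I'}+U_{I''})<A\tau_i$, and only the third would be active. So \eqref{LU} for $I'$ and \eqref{LPhi} for $I''$ give the bound $3e_{i-1}-\gamma$.
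\item For the third, \eqref{LU} applies directly.
\end{itemize}
This proves \eqref{LPhi}, and with it (d).

{\bf Step 4: smoothness.} A potential that occurs in an active argument of \eqref{rec} is $O(D_i)$, so \eqref{DU} applies to it. Let $m_j(i)$ be the supremum of $\|\nabla^j\Phi_I\|$ over blocks of size $2^i$. Then $m_j(0)=O(h_0^{3-j})$. The chain rule gives, in turn,
\begin{align*}
m_1(i)&\le m_1(i-1)+Ch_i^2,&&\mbox{so }m_1(i)=O(h_i^2);\\
m_2(i)&\le m_2(i-1)+C(h_i+h_i^4/\tau_i),&&\mbox{so }m_2(i)=O(Jh_i);\\
m_3(i)&\le m_3(i-1)+C(1+Jh_i^3/\tau_i+h_i^6/\tau_i^2),&&\mbox{so }m_3(i)=O(J^3).
\end{align*}
This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}(b)]
Apply Lemma \ref{game} with $J$ large, $\gamma:=J^2+3$, and the smallest $h$ and $\ell$ allowed by \eqref{hyp}. Put $N:=J^2\ell$. Then $N=\tO(Q^{3/\nu})$ if $\nu\le6$, and $N=\tO(Q^{(\nu+6)/(3\nu+6)})$ if $\nu\ge6$.

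Let $\varsigma(t):=1/(1+e^{-t})$ and $F_0(w):=\sum_iv(w^{(i)})$, where $w^{(i)}$ is the $i$-th coordinate and
\[
v'(t)=\ell^2\Big[\varsigma\Big(\frac{t-N/2}{k\ell}\Big)-\varsigma\Big(\frac{-t-N/2}{k\ell}\Big)\Big].
\]
We have $\varsigma'\le\varsigma$, and the smaller term in the bracket is at most $e^{-J^2/(2k)}$. Hence $\Delta F_0\le\|\nabla F_0\|/\ell+1$, and so $\cH F_0\le J^2+1$.

Answer the queries according to $F:=F_0+\Phi$, which is possible by Lemma \ref{game}(a). Parts (b) and (d) of that lemma, with \eqref{sub}, give (H1) and (H3). If $\|w\|\ge kN$, then $\nabla F_0(w)^\top w\ge\ell^2\|w\|/(2\sqrt k)$. Since $h\le\ell Q^{-1/\nu}$, we have $N+\|\nabla\Phi\|=o(\ell^2)$, and (H2) follows. Now apply Lemma \ref{reduce} with $\nu$ close to $k-2$.
\end{proof}

\subsection{Rooms, floors and cliffs}

The potentials $U_I$ decay slowly, which limits how many queries Lemma \ref{game} can absorb. To reach the sharp exponent, we use that lemma in many successive stages. After each stage, the neighborhoods of its queries are frozen and the remaining \emph{room} is lowered. The \emph{cliff} between the two is kept free of KKT2 points by its slope at the bottom and by its concavity at the top.

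Let $M$ be a large odd integer, and put
\[
H:=M^{(k-1)/3},\quad N:=MH,\quad\lambda:=\log^2N,\quad V:=\{z\in\mathbb Z^k\mid\|z\|_\infty<M/2\}.
\]
We call $S\subset V$ a \emph{room} if $|S|\ge M^k/2$, at most $3kM^{k-1}$ edges of $\mathbb Z^k$ leave $S$, and every $E\subset S$ with $|E|\le|S|/2$ is joined to $S\setminus E$ by at least $|E|/(2M)$ edges. Retreating into a large unexplored region is the classical adversary strategy for local search \cite{LTT}. The following version is a form of expander pruning \cite{SW}.

\begin{lemma}\label{rooms}
Suppose that sets $Y_1,Y_2,\ldots\subset V$ with $\sum_t|Y_t|\le M^{k-1}/(20k)$ are revealed one at a time. Then one can choose rooms $V=S_1\supset S_2\supset\cdots$ such that $S_{t+1}$ depends only on $Y_1,\dots,Y_t$ and is disjoint from $Y_t$.
\end{lemma}

\begin{proof}
For $B\subset V$, let $e(B)$ be the number of edges between $B$ and $V\setminus B$. Join each ordered pair of points of $V$ by the path that corrects the coordinates in order. Each edge lies on at most $M^{k+1}/2$ of these paths, so $e(B)\ge4|B||V\setminus B|/M^{k+1}$. For $|B|\le\frac34M^k$ it follows that
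\begin{equation}\label{iso}
\mathcal E(B):=e(B)-\frac{|B|}{2M}\ \ge\ \frac{e(B)}2\ \ge\ \frac{|B|}{2M}.
\end{equation}
Let $B_1:=\emptyset$. Let $B_{t+1}$ minimize $\mathcal E$ among the sets of size at most $\frac34M^k$ that contain $B_t\cup Y_t$, and put $S_t:=V\setminus B_t$.

Adding a point raises $\mathcal E$ by at most $2k$. By induction, $\mathcal E(B_t)\le M^{k-1}/10$, so $|B_t|\le M^k/5$ and $e(B_t)\le M^{k-1}/5$. In particular, the next minimization is feasible. If $E\subset S_t$ and $|E|\le|S_t|/2$, then $\mathcal E(B_t\cup E)\ge\mathcal E(B_t)$, by minimality or, for $t=1$, by \eqref{iso}. This gives the required number of edges from $E$ to $S_t\setminus E$.
\end{proof}

Fix a smooth even function $\varphi$ that equals $1$ on $[0,\frac34]$, has negative derivative on $(\frac34,\frac78)$, and vanishes on $[\frac78,\infty)$. For $S\subset V$ define
\[
\chi_S(w):=1-\prod_{z\in S}\Big(1-\prod_{i=1}^k\varphi\big(w^{(i)}/H-z^{(i)}\big)\Big).
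\]
On a cube of the lattice $H\mathbb Z^k$, only the corners of that cube contribute. Call the concentric cube of half the side length its \emph{core}. Inside the cube, every factor $\varphi$ is nondecreasing along any segment that ends in the core, and the sign of its derivative is determined by $w^{(i)}$ alone. This has three consequences.
\begin{enumerate}
\item[(C1)] If a cube has a corner in $HS$, then $\chi_S=1$ on its core, and the superlevel sets of $\chi_S$ in the cube are star-shaped with respect to every point of the core.
\item[(C2)] $\nabla\chi_S^\top\nabla\chi_{S'}\ge0$ for all $S$ and $S'$.
\item[(C3)] $\nabla\chi_S\ne0$ where $0<\chi_S<1$. There are finitely many patterns of corners, so $\|\nabla\chi_S\|\ge c/H$ where $\frac14\le\chi_S\le\frac34$, and $\|\nabla^j\chi_S\|=O(H^{-j})$ everywhere.
\end{enumerate}
On $\{\chi_S>0\}$, let $b_S:=\lambda\nabla\chi_S/\chi_S$ and
\[
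\cA_Su:=\Delta u+b_S^\top\nabla u+N\|b_S\|.
\]
From now on $\ell:=H/(C_1\lambda)$, where $C_1\ge1$ is such that $\|b_S\|\le1/\ell$ on $\{\chi_S\ge\frac12\}$. On that set,
\begin{equation}\label{AH}
\cH u\le\cA_Su,\qquad\cA_S(u+v)\le\cA_Su+\cL v.
\end{equation}

The next lemma gives the room a floor that can violate (H3) only on a prescribed part, and only by $O(\lambda)$. This is where the bound $O(M^{k-1})$ on the perimeter is used.

\begin{lemma}\label{floor}
There is $\Gamma=\lambda^{C}M^3H^2$ with the following property. For all rooms $S'\subset S$, there is a smooth function $g=g_{S,S'}$ on $\{\chi_S>0\}$ such that
\begin{enumerate}
\item[(a)] $\|\nabla^jg\|\le\Gamma H^{-j}$ on $\{\chi_S\ge\frac14\}$ for $j=0,1,2,3$;
\item[(b)] $\cA_Sg\le C\lambda$ on $\{\chi_S\ge\frac12\}$, and $\cA_Sg\le-3$ on $\{\chi_S\ge\frac12,\ \chi_{S'}<1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We rescale space so that the lattice has spacing one, and use the weight $\omega:=\chi_S^\lambda$.

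{\bf Step 1.} We first prove that
\begin{equation}\label{poinc}
\min_{a\in\R}\int(u-a)^2\omega\le CM^2\int\|\nabla u\|^2\omega.
\end{equation}
Let $q$ be a cube with a corner in $S$, and let $u_q$ be the mean of $u$ on its core. By (C1), the Poincar\'e inequality for star-shaped domains holds on each superlevel set of $\omega$ in $q$, with a constant depending only on $k$. Integrating over the levels gives
$\int_q(u-u_q)^2\omega\le C\int_q\|\nabla u\|^2\omega$.

For $z\in S$, let $u_z$ be the mean of $u$ on $q_z:=z+[-\frac34,\frac34]^k$. We have $\omega=1$ on $q_z$, and $q_z$ contains the core of each cube $q$ with corner $z$. Hence $(u_z-u_q)^2\le C\int_{q_z}\|\nabla u\|^2$. Adjacent points of $S$ share a cube, so
$\sum_{z\sim z'}(u_z-u_{z'})^2\le C\int\|\nabla u\|^2\omega$.

The discrete Cheeger inequality \cite{Dod} states that a graph with degrees at most $2k$ and edge expansion $\iota$ satisfies
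$\min_a\sum_z(u_z-a)^2\le4k\iota^{-2}\sum_{z\sim z'}(u_z-u_{z'})^2$.
For a room, $\iota\ge1/(2M)$. Together these estimates give \eqref{poinc}.

{\bf Step 2.} The gradient of $\chi_S$ vanishes outside the cubes that have corners both in $S$ and outside $S$. There are $O(M^{k-1})$ of these. Let $\psi_1$ be a sum of translates of a fixed nonnegative smooth bump, one for each such cube and equal to $1$ on it. Let $\psi_2$ be the sum over $z\in S'$ of translates of a fixed nonnegative smooth bump supported in $[-\frac12,\frac12]^k$. Choose $a_0$ so that
\[
\psi:=3+(N/\ell)\psi_1-a_0\psi_2
\]
satisfies $\int\psi\omega=0$. Since $N/\ell=C_1\lambda M$, $\int\psi_1=O(M^{k-1})$ and $\int\psi_2\omega\ge cM^k$, we have $0<a_0\le C\lambda$. Also $\|\psi\|_{C^2}=O(\lambda M)$.

Consider the locally $H^1$ functions $u$ on $\{\chi_S>0\}$ with $\int(u^2+\|\nabla u\|^2)\omega<\infty$. By \eqref{poinc} and the Riesz representation theorem, this space contains a function $\hat g$ such that
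$\int\nabla\hat g^\top\nabla u\,\omega=\int\psi u\omega$ for all $u$ in it. By interior regularity, $\hat g$ is a smooth solution of
\begin{equation}\label{pde}
\Delta\hat g+\lambda\chi_S^{-1}\nabla\chi_S^\top\nabla\hat g=-\psi.
\end{equation}
In the original scale, $g(w):=H^2\hat g(w/H)$ satisfies (b), because $\psi_2$ vanishes where $\chi_{S'}<1$.

{\bf Step 3.} We bound $\hat g$ by the usual truncation argument. Normalize it to have median zero with respect to $\omega$. For $a\ge0$, let $u:=(\hat g-a)_+$ and $I(a):=\int u\omega$. The function $u$ vanishes on half of the total weight, so \eqref{poinc} gives
\[
\int u^2\omega\le CM^2\int\|\nabla u\|^2\omega=CM^2\int\psi u\omega\le\Theta I(a),\qquad\Theta:=C\lambda M^3.
\]
By the Cauchy--Schwarz inequality, $I(a)\le\Theta\int_{\{\hat g>a\}}\omega$, and the right side equals $-\Theta I'(a)$ for almost every $a$. Therefore $I(a)\le C\Theta M^ke^{-a/\Theta}$.

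On $\{\chi_S\ge\frac18\}$ we have $\omega\ge8^{-\lambda}$. Taking $a=3\lambda\Theta$ shows that the unweighted $L^2$ norm of $(\hat g-a)_+$ on that set is at most $\Theta$. The same holds for $-\hat g$.

Finally, take a ball of radius $c/\lambda$ centered in $\{\chi_S\ge\frac14\}$, and rescale it to unit size. The coefficients of \eqref{pde} and their derivatives are then bounded by constants. The interior $L^2$-to-$L^\infty$ and Schauder estimates \cite[Chapters 6 and 8]{GT} bound the derivatives of $\hat g$ of orders $0$ to $3$ at the center by $\lambda^C(\Theta+\|\psi\|_{C^2})$. This proves (a).
\end{proof}

\begin{lemma}\label{cliff}
There are a smooth decreasing function $W$ on $[0,1]$ and a number $u_0\in(\frac14,\frac12)$ such that $W(\frac12)=0$, $W(u_0)\ge c$, $|W^{(j)}|=O(\lambda^j)$ for $0\le j\le3$, and, for all $S\subset\widetilde S\subset V$:
\begin{enumerate}
\item[(a)] $(\Delta+b_S^\top\nabla)W(\chi_{\widetilde S})\le N^{-10}$ on $\{\chi_S\ge\frac12\}$;
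\item[(b)] $\cL W(\chi_S)\le-H^{-2}$ on $\{u_0\le\chi_S\le\frac12\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a small constant $\theta>0$ and a large constant $B$, put
\[
p(y):=\frac1{e^y+e^{-By}},\qquad W(u):=-\int_0^{\theta\lambda(u-1/2)}p(y)\,dy,\qquad u_0:=\frac12-\frac1{\theta\lambda}.
\]
The bounds on $W$ and its derivatives are immediate. Since $p'\ge-p$, we have $W''\le\theta\lambda|W'|$. Since $p'\ge\frac12(B-1)p$ for $y\le0$, we have $W''\le-\frac12(B-1)\theta\lambda|W'|$ on $[0,\frac12]$.

(a) Write $\chi=\chi_S$ and $\tilde\chi=\chi_{\widetilde S}\ge\chi$. Where $\tilde\chi\ge\frac34$, both $W'$ and $W''$ are $O(\lambda^2e^{-\theta\lambda/4})$, which is smaller than any power of $N$.

Where $\frac12\le\chi\le\tilde\chi\le\frac34$, differentiate $1-\tilde\chi=(1-\chi)(1-\chi_{\widetilde S\setminus S})$. By (C2) and (C3),
$\nabla\chi^\top\nabla\tilde\chi\ge\frac14\|\nabla\chi\|^2\ge c/H^2$. So the left side of (a) is
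\[
W''\|\nabla\tilde\chi\|^2+W'(\Delta\tilde\chi+b_S^\top\nabla\tilde\chi)\le|W'|H^{-2}(C\theta\lambda+C-c\lambda).
\]
This is negative for a small $\theta$ that does not depend on $B$.

(b) By (C3), $\cL W(\chi)\le|W'|H^{-2}(-c(B-1)\theta\lambda+C+CC_1\lambda)$. Take $B$ large, and use $|W'|\ge c\lambda$ on $[u_0,\frac12]$.
\end{proof}

\subsection{The sharp lower bound}

\begin{proof}[Proof of Theorem \ref{lower}(a)]
{\bf Step 1: parameters.} Let $Q=2^J\in[\Gamma,2\Gamma)$, $\nu:=k-3$ and $\gamma:=\lambda^2$. Let $h$ give equality in the first condition of \eqref{hyp}, and put $D:=h^3$. Then
\[
H^2\le\Gamma\le D=\tO(Q),\qquad Q=\tO(M^{(2k+7)/3}).
\]
Moreover,
\[
Qh^{\nu+3}\ell^{-\nu-2}=\tO\big(Q^{(k+3)/3}H^{1-k}\big)=\tO\big(M^{(18+19k-k^2)/9}\big).
\]
This tends to zero for $k\ge20$. Since also $\ell^2\le D$, the second condition of \eqref{hyp} holds. In particular, $h\le\ell\le H$.

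The adversary plays $T:=\lfloor M^{k-1}/(20k5^kQ)\rfloor$ stages of $Q$ queries each. Since $Q=o(M^{k-1})$, the total is
\begin{equation}\label{count}
TQ\ge cM^{k-1}=cN^{3(k-1)/(k+2)}.
\end{equation}

{\bf Step 2: the function.} Let $\Phi_t$ and $U_t$ be the functions that Lemma \ref{game} assigns to the queries of stage $t$. Let $Y_t$ be the set of $z\in V$ such that $Hz$ is within $\ell_\infty$-distance $2H$ of one of these queries. Then $|Y_t|\le5^kQ$, so Lemma \ref{rooms} supplies rooms $S_1\supset\dots\supset S_{T+1}$. Write $\chi_t:=\chi_{S_t}$. These functions decrease with $t$, and $\chi_{t+1}$ vanishes within distance $H$ of the queries of stage $t$.

Let $F_0(w)=E_0(w):=8N(N^2+\|w\|^2)^{1/2}$. For $t\ge1$, define on $\{\chi_t>\frac14\}$
\[
E_t:=\smin_D\big(g_{S_t,S_t}+\Phi_t,\ \ g_{S_t,S_{t+1}}+U_t-(C_0+4)D\big).
\]
The first argument is active only where $U_t\ge D$, and there $\cL\Phi_t\le1-\lambda^2$. The second is active only where $U_t=O(D)$. By \eqref{smin}, \eqref{AH} and Lemma \ref{floor},
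\begin{align}
\cA_{S_t}E_t&\le-2&&\mbox{on }\{\chi_t\ge\tfrac12,\ \chi_{t+1}<1\},\label{AE}\\
\cL E_t&\le C\lambda D/H^2&&\mbox{on }\{\chi_t>\tfrac14\}.\label{LE}
\end{align}
For $t\ge2$, the function $U_{t-1}$ vanishes on $\{\chi_t>\frac14\}$, so $E_{t-1}$ equals $g_{S_{t-1},S_t}$ plus a constant there. Consequently
\begin{equation}\label{clean}
\|\nabla^jE_{t-1}\|\le DH^{-j}\quad\mbox{on }\{\chi_t>\tfrac14\},\qquad j=1,2,3.
\end{equation}
This also holds for $t=1$, by direct calculation. On the same set, $|E_t|$ and $|E_{t-1}|$ are at most $C_2D$ for a constant $C_2$. Put
\[
Z_t:=E_t-E_{t-1}-(2C_2+2)D+\lambda^2D\,W(\chi_t),\qquad G_t:=\smin_D(0,Z_t).
\]
Where $\chi_t\ge\frac12$ we have $Z_t<-D$, so $G_t=Z_t$. Where $\frac14<\chi_t\le u_0$ we have $Z_t>D$, so $G_t=0$. Thus $G_t$ extends by zero to a smooth function on $\R^k$. Define
\[
F_t:=F_{t-1}+G_t,\qquad F:=F_T.
\]

{\bf Step 3: the answers are determined in time.} Let $w$ be a query of stage $t$. The functions $F_{t-1}$, $E_{t-1}$, $\chi_t$ and $g_{S_t,S_t}$ are fixed before that stage begins. For $t'>t$, the function $G_{t'}$ vanishes near $w$. If $\chi_t(w)\le\frac14$, so does $G_t$. Otherwise, the pole of $U_t$ gives $E_t=g_{S_t,S_t}+\Phi_t$ near $w$. By Lemma \ref{game}(a), the germ of $F$ at $w$ depends only on the queries up to $w$. So the adversary can answer with the value and derivatives of $F$.

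{\bf Step 4: property (H3).} We prove by induction on $t$ that
\begin{equation}\label{good}
\cH F_t\le-1\quad\mbox{on }\{\chi_{t+1}<1\}.
\end{equation}
If $\chi_1(w)<1$, then $\|w\|\ge N/2$. There $\|\nabla F_0\|\ge2N$ and $\Delta F_0\le8k$, so $\cH F_0\le8k-N/\ell\le-1$. Now let $t\ge1$ and $\chi_{t+1}<1$.

{\bf Case 1: $\chi_t\le\frac12$.} If $\chi_t<u_0$, then $G_t$ vanishes locally. Otherwise \eqref{LE}, \eqref{clean} and Lemma \ref{cliff}(b) give
\[
\cL Z_t\le(C\lambda-\lambda^2)D/H^2\le0.
\]
In both situations $\cL G_t\le0$ by \eqref{smin}. Then \eqref{sub} and the induction hypothesis give $\cH F_t\le\cH F_{t-1}\le-1$.

{\bf Case 2: $\chi_t>\frac12$.} Here $\chi_{t'}>\frac12$ for all $t'\le t$, so $G_{t'}=Z_{t'}$, and the sum telescopes:
\[
F_t=E_t+\lambda^2D\sum_{t'=1}^tW(\chi_{t'})+\mathrm{const}.
\]
By \eqref{AH}, \eqref{AE} and Lemma \ref{cliff}(a),
\[
\cH F_t\le\cA_{S_t}F_t\le-2+\lambda^2DTN^{-10}\le-1.
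\]

This proves \eqref{good}. Since $\chi_{T+1}$ vanishes at every query, (H3) holds.

{\bf Step 5: properties (H1) and (H2).} For $\|w\|\ge kN$ we have $F=F_0$ near $w$, which gives (H2).

Fix $w$ and $j\in\{1,2,3\}$. If $w$ is at distance more than $\ell$ from all queries of stage $t$, then $U_t$ vanishes near $w$. Lemma \ref{floor}(a), \eqref{clean} and the chain rule then give $\|\nabla^jG_t(w)\|=\tO(DH^{-j})$. Since $TD=\tO(M^{k-1})=\tO(H^3)$, these stages contribute $\tO(H^{3-j})$ in total.

Among the remaining stages only the first contributes, because all later $G_t$ vanish near $w$. For that stage, Lemma \ref{game}(b),(c) and the chain rule give $\|\nabla^jG_t(w)\|=\tO(h^{3-j})$. Finally, $\|\nabla^jF_0\|=O(N^{2-j})$. This proves (H1).

Thus the $TQ$ queries in \eqref{count} can be resisted at scale $N$. Choose the largest odd $M$ with $\delta\le c/(\Lambda N)$ and apply Lemma \ref{reduce}.
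\end{proof}

\begin{remark}
For every $k\ge5$, the lower bound of Theorem \ref{lower}(b) for $\eps$-KKT2 points exceeds the upper bound of Theorem \ref{upper} for $(\eps,\sqrt\eps)$-points by a power of $1/\eps$. So from dimension five on, the stricter curvature tolerance is polynomially more expensive.
\end{remark}

\section{Conclusion}\label{sec:end}

On a fixed polytope of dimension $k\ge2$, both exponents of the second-order theorem of \cite{HLY} can be multiplied by $(k-1)/(k+2)$, with no additional hypothesis on $f$. For $k\ge20$ no deterministic algorithm does better, up to logarithms, even for smooth objectives. The boundary singularities allowed by Assumptions \ref{as1} and \ref{as2} therefore do not affect the optimal exponent in these dimensions.

Three questions remain open. For $3\le k<20$, our results only place the exponent of $\eps$-KKT2 points between $\min\{(k-2)/3,\,3k/(k+4)\}$ and $\min\{(k-1)/3,\,3(k-1)/(k+2)\}$. We do not know whether the logarithmic factor in Theorem \ref{lower}(a) can be removed. Finally, our adversary adapts to the queries, so it gives no lower bound for randomized algorithms.

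\begin{thebibliography}{99}
\bibitem{BCY} W. Bian, X. Chen, Y. Ye. Complexity analysis of interior point algorithms for non-Lipschitz and nonconvex minimization. \emph{Math. Program.} 149, 2015.
\bibitem{BP} J. M. Borwein, D. Preiss. A smooth variational principle with applications to subdifferentiability and to differentiability of convex functions. \emph{Trans. Amer. Math. Soc.} 303, 1987.
\bibitem{BM} S. Bubeck, D. Mikulincer. How to trap a gradient flow. arXiv:2001.02968.
\bibitem{CDHS} Y. Carmon, J. C. Duchi, O. Hinder, A. Sidford. Lower bounds for finding stationary points I. \emph{Math. Program.} 184, 2020.
\bibitem{Chen} Q. Chen et al. Matching complexity for second-order stationary point with sample reuse. arXiv:2610.16832.
\bibitem{Dem} J.-P. Demailly. \emph{Complex Analytic and Differential Geometry}. Online book, 2012.
\bibitem{Det} Deterministic query complexity for box-constrained first-order stationarity in fixed dimension with an exact second-order oracle. Preprint, arXiv:2612.44190.
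\bibitem{Dod} J. Dodziuk. Difference equations, isoperimetric inequality and transience of certain random walks. \emph{Trans. Amer. Math. Soc.} 284, 1984.
\bibitem{DS} P. Dvurechensky, M. Staudigl. Hessian barrier algorithms for non-convex conic optimization. arXiv:2111.00100.
\bibitem{GT} D. Gilbarg, N. S. Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}. Springer, 2001.
\bibitem{HLY} G. Haeser, H. Liu, Y. Ye. Optimality condition and complexity analysis for linearly-constrained optimization without differentiability on the boundary. \emph{Math. Program.} 178, 2019. Numbering follows arXiv:1702.04300.
\bibitem{HL} C. He, Z. Lu. A Newton-CG based barrier method for finding a second-order stationary point of nonconvex conic optimization with complexity guarantees. arXiv:2207.05697.
\bibitem{HZ} A. Hollender, M. Zampetakis. The computational complexity of finding stationary points in non-convex optimization. \emph{Math. Program.} 213, 2025.
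\bibitem{LTT} D. C. Llewellyn, C. Tovey, M. Trick. Local optimization on graphs. \emph{Discrete Appl. Math.} 23, 1989.
\bibitem{MS} J. J. Mor\'e, D. C. Sorensen. Computing a trust region step. \emph{SIAM J. Sci. Statist. Comput.} 4, 1983.
\bibitem{OW} M. O'Neill, S. J. Wright. A log-barrier Newton-CG method for bound constrained optimization with complexity guarantees. arXiv:1904.03563.
\bibitem{Ran} Randomized query complexity for box-constrained first-order stationarity in fixed dimension with an exact second-order oracle. Preprint, arXiv:2612.46252.
\bibitem{SW} T. Saranurak, D. Wang. Expander decomposition and pruning: faster, stronger, and simpler. \emph{Proc. SODA}, 2019.
\bibitem{Su} Y. Su, C. Zhang, P. Huang, T. Li, Y. Ye. Scalable first-order interior point trust region algorithms for linearly constrained optimization. arXiv:2604.24488.
\bibitem{Vav} S. A. Vavasis. Black-box complexity of local minimization. \emph{SIAM J. Optim.} 3, 1993.
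\bibitem{ZSS} H. Zhou, M. Sugiyama, T. Suzuki. Finding stationary points under higher-order smoothness: trapping algorithms and first-order lower bounds. arXiv:2610.02791.
\end{thebibliography}

\end{document}
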